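# A universal bound for punctured tori in knot exteriors, in 3-manifolds with a given Heegaard genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that for all $g$ and $n$ there is a number $\mathcal D(g,n)$ with the following property. The exterior of a hyperbolic knot in a closed orientable 3-manifold of Heegaard genus at most $g$ contains at most $\mathcal D(g,n)$ disjoint, non-parallel essential surfaces that have genus at most one, at most $n$ boundary components, and non-meridional slope. Nothing is assumed about the Heegaard genus of the exterior. In particular, for every $n$ there is a universal bound on the number of such $n$-punctured tori for hyperbolic knots in $S^3$.

**AMS Classification** 57K30; 57K10

**Keywords** Incompressible surface, Heegaard genus, Dehn surgery, punctured torus.

## 1 Introduction

All 3-manifolds here are compact and orientable, and the surfaces that we count are connected, orientable and properly embedded. Throughout, $X$ is a 3-manifold bounded by one torus, whose interior is hyperbolic. We write $X(\alpha)$ for its Dehn filling along a slope $\alpha$. A surface in $X$ is *essential* if it is incompressible, $\partial$-incompressible and not boundary parallel.

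Kneser–Haken finiteness bounds the number of disjoint, non-parallel essential surfaces in a fixed manifold. Freedman and Freedman [5] removed the hypothesis of $\partial$-incompressibility, at the price of bounding the Betti numbers. Eudave-Muñoz and Shor then proved that the Heegaard genus is all one needs to know about the manifold.

**Theorem 1** (Eudave-Muñoz and Shor [4]). *There is a function $\mathcal C(g,b)$ with the following property. In an irreducible 3-manifold of Heegaard genus $g$, take disjoint incompressible surfaces with $b_1<b$, none of them a boundary parallel disk or annulus. Then they fall into at most $\mathcal C(g,b)$ parallelism classes.*

This gives no bound valid for all knots in $S^3$, since their exteriors have unbounded Heegaard genus. The same limitation applies to the count of surfaces in terms of volume in [8].

Such bounds are nevertheless expected for tori. Motegi asked whether the number of JSJ pieces of a Dehn surgery on a hyperbolic knot in $S^3$ is universally bounded (see [1, 11]). The JSJ tori meet the knot exterior in punctured tori. This led to the problem of finding, for each $n$, a universal bound on the number of disjoint, non-parallel essential $n$-punctured tori of non-meridional slope.

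For $n=1$, Tsutsumi [11] obtained the bound seven, and Valdez-Sánchez [13] the sharp bound five. For $n=2$, Aranda, Ramírez-Losada and Rodríguez-Viorato [1] obtained the bound six for nested tori. I know of no earlier bound for $n\ge 3$.

We solve this problem for every $n$, and in every ambient manifold. For surfaces of genus at most one, the Heegaard genus of $X$ in Theorem 1 can be replaced by that of any other Dehn filling.

**Theorem 2** (Main theorem). *For all $g\ge0$ and $n\ge1$ there is a constant $\mathcal D(g,n)$ with the following property. Let $\alpha\ne\beta$ be slopes on $\partial X$, and suppose that $X(\alpha)$ has Heegaard genus at most $g$. Let $F_1,\dots,F_m$ be disjoint, pairwise non-parallel essential surfaces in $X$ with boundary slope $\beta$, each of genus at most one and with at most $n$ boundary components. Then $m\le \mathcal D(g,n)$.*

When $\alpha$ is a long slope, $X$ itself has Heegaard genus at most $g+1$ (see [6, 9]), and Theorem 1 applies. The content of Theorem 2 lies in short slopes, such as the meridian of a knot in $S^3$.

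The restriction on the genus cannot be dropped. For each $h\geq 2$, Tsutsumi [12] found hyperbolic knots in $S^3$ with arbitrarily many disjoint, non-parallel minimal Seifert surfaces of genus $h$. Our proof shows that every failure of this kind involves a long annulus. Write $\widehat F_i\subset X(\beta)$ for $F_i$ capped off with disks.

**Theorem 3.** *For all $g,b,k$ there is a constant $\mathcal D'(g,b,k)$ with the following property. Let $X,\alpha,\beta$ be as in Theorem 2. Let $F_1,\dots,F_m$ be disjoint, pairwise non-parallel essential surfaces of slope $\beta$, of any genus, with $b_1(F_i)<b$. If $m>\mathcal D'(g,b,k)$, then there are $k$ of these surfaces and an embedded annulus $A\subset X$ that meets each of them, and meets them only in circles essential both in $A$ and in the closed surfaces $\widehat F_i$.*

Here is the plan of the proof. We grow a submanifold $H$ of bounded Heegaard genus, starting from a collar of $\partial X$. By Theorem 1, the pieces of the surfaces inside $H$ lie in boundedly many products. The sides of these products are annuli crossing many surfaces, and their cores form a link $L$ in $X(\alpha)$.

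If some piece caps off to a disk, a theorem of Scharlemann shows that the pieces outside $H$ stay incompressible in the exterior of $L$. If that exterior has small Heegaard genus, a second use of Theorem 1 bounds $m$. Otherwise thin position for $L$ yields a long family of parallel arcs. We add this family to $H$ at the cost of one handle, and this enlarges the pieces on a definite fraction of the surfaces. The pieces can grow only boundedly many times.

The use of thin position to find long parallel families is in the tradition of [7, 11]. The growth of $H$ is suggested by the characteristic subsurfaces of [2] and the folding arguments of [14].

For knots in the 3-sphere we obtain the following.

**Corollary 4.** *Let $K\subset S^3$ be a hyperbolic knot.*

1. *Its exterior contains at most $\mathcal D(0,n)$ disjoint, non-parallel essential $n$-punctured tori of non-meridional slope.*
2. *Suppose that a non-trivial surgery on $K$ is irreducible and contains $k>2\mathcal D(0,2n)$ disjoint, non-parallel incompressible tori. Then the dual knot meets their union in more than $nk$ points.*
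3. *If the exterior of $K$ contains more than $\mathcal D(g,n)$ disjoint, non-parallel essential meridional planar surfaces with at most $n$ boundary components each, then every non-trivial surgery on $K$ has Heegaard genus greater than $g$.*

Our constants depend on $n$, so Motegi's original question on JSJ pieces is not settled here. Part (2) says that in any sequence of counterexamples, the average number of punctures per torus tends to infinity.

## 2 Proof and estimates

We use the following consequences of hyperbolicity. The manifold $X$ is irreducible, and it contains no Klein bottle and no essential disk, annulus or torus. Also, a primitive element of $\pi_1(\partial X)$ is not a proper power in $\pi_1(X)$.

Besides Theorem 1, we need two known results. The first is part of [10, Theorem 6.1].

**Theorem A** (Scharlemann). *Let $Z$ be irreducible and $\partial$-irreducible, and let $\alpha\ne\beta$ be slopes on a torus $T\subset\partial Z$. If $Z(\beta)$ has compressible boundary and $Z(\alpha)$ is reducible, then the core of the filling in $Z(\beta)$ is a cable knot.*

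In the cabled case, the slope of the cabling annulus is a proper power in $\pi_1(Z)$. This cannot happen when $Z\subset X$ and $T=\partial X$. Moreover, an irreducible manifold bounded by two or more tori is $\partial$-irreducible. So we have:

> $(*)$ Let $Z$ be the exterior of a non-empty link in $X$. If $Z$ is irreducible and $Z(\beta)$ has compressible boundary, then $Z(\alpha)$ is irreducible.

The second result is the thin position lemma of Gabai [7, Section 4], in the form for Heegaard surfaces used by Rieck [9].

**Theorem B.** *Let $\Sigma$ be a Heegaard surface of a 3-manifold $Y$, and let $L\subset Y$ be a link, no component of which is isotopic into $\Sigma$. Let $G$ be a properly embedded surface, possibly disconnected, in the exterior of $L$. Suppose that its boundary curves on $\partial N(L)$ are essential and non-meridional. Then $\Sigma$ can be isotoped to meet $N(L)$ in a non-empty set of meridian disks, so that $Q=\Sigma-\operatorname{int}N(L)$ is transverse to $G$, $\partial Q$ meets $\partial G$ minimally, and no arc of $Q\cap G$ is boundary parallel in $G$.*

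This is usually stated for knots. We recall the argument, in which the number of components plays no role.

Put $L$ in thin position for the sweepout by $\Sigma$, and consider the levels between a minimum of $L$ and a maximum immediately above it. An outermost boundary parallel arc in $G$ gives a high or a low disk. There is no low disk just below the maximum and no high disk just above the minimum. Disks of the two kinds cannot occur at one level, or at levels separated by a single critical point of $G$. In each of these situations one could lower the width or move a component of $L$ into a level. Hence some level has neither kind of disk.

From now on $X,\alpha,\beta,g,b$ are as in Theorem 3, and $M=X(\alpha)$. The letter $F$ denotes the union of the surfaces under consideration. We will repeatedly replace it by the union of a subcollection. Each $F_i$ has $2-b\le\chi(F_i)<0$. Put

$$c_0=\max_{j\le 3b+1}\mathcal C(j,b),\qquad a=bc_0,\qquad c_1=\max_{j\le g+a}\mathcal C(j,b),$$

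$$d=12(g+a+1),\qquad N=2c_0+2a(a+1)+2c_1+2 .$$

### Envelopes

Let $H\subset X$ be a connected submanifold containing a collar of $\partial X$, whose frontier $\partial_1H=\partial H-\partial X$ is transverse to $F$. Call the components of $F\cap H$ *tiles*. Write $E$ for the closure of $X-H$, and put $G=F\cap E$. We say that $H$ is an *envelope* for $F$ if

- $H$ is irreducible,
- every tile contains a component of $\partial F$, and
- every circle of $F\cap\partial_1H$ is essential in $F$.

In that case the tiles and the components of $G$ are $\pi_1$-injective in $X$, have $b_1<b$, and are not disks. A *disk tile* is a tile that becomes a disk when its boundary circles on $\partial X$ are capped off.

Let $h(H)$ be the least genus of a Heegaard surface of $H$ that separates $\partial X$ from $\partial_1H$. (For this purpose, boundary spheres are filled with balls.) Attaching a 1-handle along $\partial_1H$ raises $h$ by at most one, and attaching a 2-handle does not raise it. By Haken's lemma and its version for disks [3], $h$ also does not increase if we cut $H$ along a sphere, or along a disk with boundary in $\partial_1H$, and keep the part containing $\partial X$.

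For an envelope $H$ we measure what is left of $F_i$ by

$$\kappa(F_i,H)=3\,|\chi(F_i\cap E)|+\#\{\text{annulus components of }F_i\cap E\}.$$

This number strictly decreases if we cut $F_i\cap E$ along disjoint arcs, at least one of which is not boundary parallel, and discard the resulting disks.

**Lemma 5.** *Suppose that every tile of $H$ contains a component of $\partial F$. Then $H$ can be enlarged to an envelope without increasing $h$. The only effect on $G$ is to delete its disk components.*

*Proof.* A circle of $F\cap\partial_1H$ that is inessential in $F$ bounds a disk containing no tile. That disk is a component of $G$. Attach 2-handles to $H$ along all such disks.

Now suppose that a sphere in $H$ bounds no ball in $H$. It bounds a ball $B$ in $X$. Replace $H$ by $H\cup B$, which is a connected summand of $H$. The added components of $E$ miss $F$, because no circle of $F\cap\partial_1H$ is null-homotopic in $X$. This step lowers the number of components of $E$, so the process stops. ∎

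A *chain* is a product $\Phi\times I\subset H$, with $\partial\Phi\times I\subset\partial H$, that meets $F$ in a non-empty set of tiles of the form $\Phi\times\{t\}$, $0<t<1$. Suppose that at most $c_0$ disjoint chains contain all the tiles.

The components of $(\partial\Phi\times I)\cap\partial_1H$, taken over all chains, are the *long annuli*. There are at most $a$ of them. Their union $\mathcal A$ contains $\partial G$, and their cores are non-trivial in $\pi_1(X)$.

For each long annulus $A$, let $N_A$ be a thin collar of $A$ inside its chain. It is a solid torus with $A$ as a longitudinal annulus. Let $L$ be the link formed by the cores of these solid tori, and put

$$X'=X-\bigcup_A\operatorname{int}N_A,\qquad M'=X'(\alpha),\qquad S=\partial_1H-\operatorname{int}\mathcal A .$$

Thus $M'$ is the exterior of $L$ in $M$. The surfaces $S$ and $G$ are disjoint and properly embedded in $X'$. The surface $S$ separates $X'$ into $E$ and the connected manifold $H'=H\cap X'$.

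We call $H$, with its chains, *prepared* if $S$ is incompressible in $X'$.

**Lemma 6.** *Let $H$ be an envelope for a collection of $m$ surfaces, with $h(H)\le3b+1$. Then there are a non-empty subcollection and a prepared envelope $H_1$ for it such that:*

- *$h(H_1)\le h(H)$;*
- *the remaining surfaces have the same tiles as before;*
- *every chain meets at least $m/c_0$ of the remaining surfaces.*

*Proof.* An annular tile joins $\partial X$ to $\partial_1H$, so it is not boundary parallel in $H$. By Theorem 1 the tiles fall into at most $c_0$ parallelism classes. A tile lying between two parallel tiles is parallel to them. So the classes lie in disjoint chains. If a class is arranged cyclically, we omit one of its product regions.

As long as some chain meets at least one, but fewer than $m/c_0$, of the remaining surfaces, discard the surfaces that it meets. This happens at most once for each chain, so some surfaces survive. Forget the chains that no longer contain a tile.

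Suppose that $S$ has a compressing disk $D$ in $X'$. The surface $G$ and the ends $\Phi\times\partial I$ of the chains are incompressible, so we may take $D$ disjoint from $G$ and from the chains. If $D\subset E$, attach a 2-handle to $H$ along $D$. If $D\subset H'$, cut $H$ along $D$ and keep the component containing $\partial X$. That component contains every chain. In either case, restore irreducibility as in Lemma 5.

The tiles and chains are unchanged, and $h$ has not increased. The curve $\partial D$ is essential in $\partial_1H$, since a disk in $\partial_1H$ contains no long annulus. So we have compressed the closed surface $\partial_1H$ and perhaps deleted some components. This can happen only finitely often. ∎

**Lemma 7.** *If $H$ is prepared and has a disk tile, then $M'$ is irreducible, and $S$ and $G$ are incompressible in $M'$.*

*Proof.* The manifold $X'$ is irreducible, because each component of $L$ is non-trivial in $\pi_1(X)$. The disk tile caps off to a disk $\Delta\subset X'(\beta)$ that misses $S$ and compresses some torus $\partial N_A$. By $(*)$, $M'$ is irreducible.

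Suppose that an essential curve $r\subset S$ bounds a compressing disk for $S$ in $M'$. Since $H$ is prepared, $r$ is non-trivial in $\pi_1(X')$. Hence $Z=X'-\operatorname{int}N(r)$ is irreducible. The disk $\Delta$ compresses the boundary of $Z(\beta)$, so $Z(\alpha)$ is irreducible by $(*)$. But the torus $\partial N(r)$ compresses in $Z(\alpha)$, which has another boundary component. This is a contradiction.

A compressing disk for $G$ in $M'$ could now be made disjoint from $S$. It would lie in $E\subset X$, which is impossible. ∎

### Counting the surfaces

**Lemma 8.** *Let $H$ be prepared. Suppose that either*

(a) *every component of $G$ is an annulus, or*

(b) *there is a disk tile, and $M'$ has Heegaard genus at most $g+a$.*

*Then $F$ has at most $N$ components.*

*Proof.* Call a side of a tile *regular* if it faces another tile of the same chain. Call a side of a component $B$ of $G$ *regular* if it faces a component of $E$ cut along $G$ that has the form $B\times I$, with $B\times\partial I\subset G$ and $\partial B\times I\subset\mathcal A$.

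Suppose that all the pieces of some $F_i$ have only regular sides. The products that they face then fit together along $\mathcal A$. So the region of $X$ cut along $F$ on each side of $F_i$ is an $I$-bundle. Either $F_i$ is parallel to another member of the collection, or these regions fill $X$ and $F=F_i$. It therefore suffices to show that there are at most $N$ irregular sides. The tiles contribute at most $2c_0$.

*Annulus components of $G$.* Suppose that there is one. Then some tile has negative Euler characteristic, so $H$ is not contained in a collar of $\partial X$.

Let $T\subset E$ be a torus containing a curve that is non-trivial in $\pi_1(X)$. It does not lie in a ball. It is not boundary parallel, since $H$ is connected and would lie in the parallelism. So $T$ bounds a solid torus, which misses the interior of $H$ and thus lies in $E$.

For a solid torus in $E$ that meets $\mathcal A$ in essential subannuli, call the number of times these wrap around it its *winding number*. Components of $G$ in such a solid torus are annuli. We need two facts.

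(i) *Suppose that an annulus $B\subset G$ has both ends on one long annulus $A$. Then the solid torus $V_B$ bounded by $B$ and a subannulus of $A$ has winding number at least two.*

Otherwise, passing to an innermost annulus in $V_B$, we may assume that $V_B$ meets $G$ only in $B$. Then $\partial B$ lies on consecutive tiles $\Phi\times\{t\}$ and $\Phi\times\{t'\}$ of a chain. Take an arc $\lambda\subset\Phi$ from the corresponding boundary circle to $\partial X$. The union of $\lambda\times[t,t']$ and a meridian disk of $V_B$ is a $\partial$-compressing disk for $F$. This is a contradiction.

(ii) *Two solid tori in $E$ with disjoint interiors, both meeting the same long annulus $A$, cannot both have winding number at least two.*

Otherwise shrink them slightly and join them by an annulus running alongside $A$. A neighborhood of the result is a Seifert manifold in $E$, over a disk, with two exceptional fibers. Its boundary torus contains a non-trivial curve but bounds no solid torus in $E$. This is a contradiction.

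Now fix long annuli $A\neq A'$. List the annuli of $G$ that join them as $B_1,\dots,B_s$, in their order along $A$. Together with subannuli of $A$ and $A'$, the pair $B_j,B_{j+1}$ bounds a solid torus $V_j\subset E$. No $B_l$ enters the interior of $V_j$, since it would have an end on $A$ between $B_j$ and $B_{j+1}$. So the $V_j$ have disjoint interiors.

By (ii), all but at most one of the $V_j$ have winding number one. By (i), the interior of such a $V_j$ contains no annulus with both ends on $A$ or both ends on $A'$. So it misses $G$, and $V_j$ is a product. Hence $B_1,\dots,B_s$ have at most four irregular sides.

Next consider the annuli $B$ with both ends on $A$. By (i) and (ii), the solid tori $V_B$ are nested. The region between two consecutive ones is bounded by a torus, so it is a solid torus. It has winding number one by (ii), and its interior misses $G$. So these annuli have at most two irregular sides.

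In total, the annulus components of $G$ contribute at most $2a(a+1)$ irregular sides. This settles case (a).

*Other components of $G$.* In case (b), Lemma 7 allows us to apply Theorem 1 in $M'$. The non-annular components of $G$ fall into at most $c_1$ parallelism classes, and consecutive members of a class cobound products in $M'$.

The connected manifold $H'(\alpha)$ misses $G$, so it lies in at most one of these products. All the others lie in $E$ and have their vertical boundary in $\mathcal A$. An annulus of $G$ inside one of them would be parallel into $\mathcal A$, contrary to (i). So the non-annular components contribute at most $2c_1+2$ irregular sides. Adding up gives $N$. ∎

### Enlarging an envelope

**Lemma 9.** *Let $H$ be prepared, with a disk tile, and suppose that every chain meets at least $\theta$ surfaces. If $M'$ has Heegaard genus greater than $g+a$, then there is an envelope $H_1$ with $h(H_1)\le h(H)+1$ such that*

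$$\kappa(F_i,H_1)<\kappa(F_i,H)$$

*for at least $\theta/d$ of the surfaces.*

*Proof.* *Step 1: a surface of bounded genus.* Choose a maximal sublink $L_0\subset L$, possibly empty, whose exterior $Y$ in $M$ has Heegaard genus at most $g+|L_0|$. By hypothesis $L_0\ne L$. Let $\Sigma$ be a Heegaard surface of $Y$ of genus at most $g+|L_0|$.

Removing a knot that lies on a Heegaard surface raises the Heegaard genus by at most one. So, by maximality, no component of $L-L_0$ is isotopic into $\Sigma$. Apply Theorem B to $L-L_0$ and $G$. We obtain a connected orientable surface $Q\subset M'$ such that:

- $Q$ has genus at most $g+a$ and is transverse to $S\cup G$;
- $\partial Q$ is non-empty and consists of meridians of the solid tori $N_A$, each crossing its annulus $A$ in one spanning arc and meeting $\partial G$ minimally;
- no arc of $Q\cap G$ is boundary parallel in $G$.

Among all surfaces with these three properties, choose $Q$ with the fewest circles of intersection with $S\cup G$. No such circle bounds a disk in $S\cup G$. Otherwise we could compress $Q$ along an innermost such disk and keep a component with boundary. By Lemma 7, no such circle bounds a disk in $Q$ either.

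Cap off $Q$ with meridian disks of the $N_A$, to get a closed surface $\widehat Q\subset M$. Put $U=\widehat Q\cap H(\alpha)$. Call a component of $U$ *marked* if it contains one of the capping disks.

An unmarked component is bounded by circles of $Q\cap S$, so it has $\chi\le0$. The arcs of $Q\cap G$ have their ends on marked components. A capping disk crosses a whole long annulus, so each marked component meets arcs lying on at least $\theta$ different surfaces $F_i$.

Cut $Q\cap E$ along the arcs of $Q\cap G$, and call the pieces *faces*. A disk face contains no circle of $Q\cap G$, so its interior misses $F$.

*Step 2: absorbing faces.* At any moment, the *sides* of a face are the occurrences in its boundary of arcs that have not yet been absorbed. While there is a disk face with at most one side, absorb it, together with that side if there is one. This means that we add a regular neighborhood of the face and the arc both to $U$ and to $H$.

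For $H$, this attaches either a 2-handle or a cancelling pair of a 1-handle and a 2-handle. So $h$ does not increase. The unmarked components of $U$ do not change. When the process stops, every remaining disk face has at least two sides.

*Step 3: a component that meets few bands.* A *bigon* is a remaining disk face with exactly two sides. Declare the two sides of each bigon equivalent, and call the resulting classes of remaining arcs *bands*. A band is either *linear*, with $s$ arcs and $s-1$ bigons, or *cyclic*, with $s$ arcs and $s$ bigons.

Let $e$ be the number of linear bands. The faces other than bigons have $2e$ sides in all, and those that are disks have at least three sides each. Therefore

$$2-2(g+a)\ \le\ \chi(\widehat Q)\ \le\ \chi(U)-e+\frac{2e}3\ =\ \sum_v\Bigl(\chi(v)-\frac{e_v}6\Bigr).$$

Here $v$ runs over the components of $U$, and $e_v$ is the number of ends of linear bands on $v$. The unmarked components contribute non-positive terms. Hence some marked component $v$ satisfies

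$$\chi(v)-\frac{e_v}6\ \ge\ -2(g+a).$$

A cyclic band that meets $v$ takes up a whole boundary circle of $v$, and $v$ has at most $2-\chi(v)$ boundary circles. So the number of bands meeting $v$ is at most

$$e_v+2-\chi(v)\ \le\ 5\chi(v)+12(g+a)+2\ \le\ d .$$

*Step 4: adding one band.* The arcs that end on a capping disk in $v$ lie on at least $\theta$ surfaces. Each of these arcs has been absorbed or belongs to one of at most $d$ bands. So the absorbed arcs, together with at most one band, lie on at least $\theta/d$ surfaces.

Add that band to $H$. Its first arc is a 1-handle, and each further arc cancels against the bigon joining it to the previous one. Thus $h$ has increased by at most one in all.

The effect on $G$ has been to cut it along arcs that are not boundary parallel. Every tile still contains a component of $\partial F$. Let $H_1$ be the envelope supplied by Lemma 5. Then $\kappa$ has dropped on each surface containing one of the added arcs. ∎

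### Proof of Theorems 2 and 3

Put

$$\mathcal D'(g,b,k)=(c_0d)^{3b+1}\max\{N,k\},$$

and suppose that $m>\mathcal D'(g,b,k)$.

Say that we are at *stage $j$* if we have a subcollection of at least $m/(c_0d)^j$ surfaces, and an envelope $H$ for it, such that

$$h(H)\le j+1\qquad\text{and}\qquad\kappa(F_i,H)<3b-j\ \text{ for every member }F_i .$$

A collar of $\partial X$ puts us at stage $0$. Since $\kappa\ge0$, stage $3b$ cannot be reached.

At stage $j<3b$, apply Lemma 6. We get a prepared envelope in which every chain meets at least

$$\theta=\frac{m}{c_0(c_0d)^j}>\max\{N,k\}$$

surfaces. Suppose that it has a disk tile. More than $N$ surfaces remain, so by Lemma 8(b) the manifold $M'$ has Heegaard genus greater than $g+a$. Apply Lemma 9, and keep only the surfaces on which $\kappa$ drops. This brings us to stage $j+1$.

Hence at some stage the prepared envelope has no disk tile. Then every circle of $F_i\cap\partial_1H$ is essential in $\widehat F_i$. Indeed, otherwise an innermost such circle would bound a disk in $\widehat F_i$. This disk would contain a component of $\partial F_i$, because the circle is essential in $F_i$. It would therefore be a capped disk tile.

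By Lemma 8(a), $G$ is non-empty, so there is a long annulus. It meets more than $k$ of the remaining surfaces, in circles essential in it and in the $\widehat F_i$. This proves Theorem 3.

For Theorem 2, take $b=n+2$ and $\mathcal D(g,n)=\mathcal D'(g,n+2,1)$, and suppose that $m>\mathcal D(g,n)$. Each $\widehat F_i$ is now a sphere or a torus. At the final stage, every component of $G$ is a subsurface of some $\widehat F_i$ bounded by essential circles, so it is an annulus. By Lemma 8(a), at most $N$ surfaces remain. But more than $N$ do, and this contradiction proves Theorem 2. ∎

### Proof of Corollary 4

Part (1) is Theorem 2 with $\alpha$ the meridian. Part (3) is Theorem 2 with $\beta$ the meridian.

For (2), isotope the system of tori so that it meets the dual knot in as few points as possible. Since the surgered manifold is irreducible and $K$ is hyperbolic, the tori then meet the exterior of $K$ in essential punctured tori. These are pairwise non-parallel, because the closed tori are. If there were at most $nk$ points of intersection, at least $k/2$ of the tori would have at most $2n$ punctures. This would give $k\le2\mathcal D(0,2n)$. ∎

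### Estimates

According to [4], one can take $\mathcal C(g,b)=O\bigl((g+1)^2\,9^b\bigr)$. Then $c_0$ and $a$ are at most $2^{O(b)}$. Also $d\le(g+1)2^{O(b)}$ and $N\le(g+1)^22^{O(b)}$. It follows that

$$\mathcal D(g,n)\le (g+1)^{3n+9}\,2^{O(n^2)},$$

with an absolute implied constant. For fixed $n$ the bound is polynomial in the Heegaard genus. For small $n$ and knots in $S^3$ it is of course far weaker than the bounds of [1, 13].

### Remarks

A hyperbolic Montesinos knot with $r\ge4$ rational tangles has $r-3$ disjoint, non-parallel essential Conway spheres. So the hypothesis $\alpha\neq\beta$ is necessary in Theorem 2. Taking $\beta$ to be the meridian of these knots also shows that the constant must depend on $g$.

The number of punctures enters the proof in two ways: it bounds the number of stages, and it bounds the Betti numbers in Theorem 1. I do not know whether the constant in Theorem 2 can be taken independent of $n$. If it can, then Motegi's question has a positive answer.

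## References

[1] R Aranda, E Ramírez-Losada, J Rodríguez-Viorato, *On the number of nested twice-punctured tori in a hyperbolic knot exterior*, preprint (2023).

[2] S Boyer, M Culler, P B Shalen, X Zhang, *Characteristic subsurfaces and Dehn filling*, Trans. Amer. Math. Soc. 357 (2005) 2389–2444.

[3] A J Casson, C McA Gordon, *Reducing Heegaard splittings*, Topology Appl. 27 (1987) 275–283.

[4] M Eudave-Muñoz, J Shor, *A universal bound for surfaces in 3-manifolds with a given Heegaard genus*, Algebr. Geom. Topol. 1 (2001) 31–37.

[5] B Freedman, M H Freedman, *Kneser–Haken finiteness for bounded 3-manifolds, locally free groups, and cyclic covers*, Topology 37 (1998) 133–147.

[6] D Futer, J S Purcell, *Explicit Dehn filling and Heegaard splittings*, arXiv:1204.3617.

[7] D Gabai, *Foliations and the topology of 3-manifolds III*, J. Differential Geom. 26 (1987) 479–536.

[8] M Lackenby, A Tsvietkova, *Polynomially many surfaces of fixed Euler characteristic in a hyperbolic 3-manifold*, arXiv:2603.03716.

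[9] Y Rieck, *Heegaard structures of manifolds in the Dehn filling space*, Topology 39 (2000) 619–641.

[10] M Scharlemann, *Producing reducible 3-manifolds by surgery on a knot*, Topology 29 (1990) 481–500.

[11] Y Tsutsumi, *Universal bounds for genus one Seifert surfaces for hyperbolic knots and surgeries with non-trivial JSJT-decompositions*, Interdiscip. Inform. Sci. 9 (2003) 53–60.

[12] Y Tsutsumi, *Hyperbolic knots with a large number of disjoint minimal genus Seifert surfaces*, Tokyo J. Math. 31 (2008) 253–258.

[13] L G Valdez-Sánchez, *Seifert surfaces for genus one hyperbolic knots in the 3-sphere*, Algebr. Geom. Topol. 19 (2019) 2151–2231.

[14] R Weidmann, *On accessibility of finitely generated groups*, arXiv:math/0702185.
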